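\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Almost greedy bases in quasi-Banach spaces]{A short proof of the characterization of almost greedy bases in quasi-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena, Bern\'a and Wojtaszczyk proved that a basis of a quasi-Banach space is almost greedy if and only if it is quasi-greedy and democratic. The difficult step is to bound the truncation operators of a quasi-greedy basis without local convexity. We do this straight from the definition, by repeatedly shrinking the largest coefficients of a vector. In a $p$-Banach space the argument lowers the exponent of the quasi-greedy constant in their estimate from $2+1/p$ to $1/p$, which is optimal.
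\end{abstract}

\maketitle

\section*{Introduction}
\noindent
Greedy and quasi-greedy bases go back to Konyagin and Temlyakov \cite{KT}. Between the two classes lie the almost greedy bases, which Dilworth, Kalton, Kutzarova and Temlyakov \cite{DKKT} identified, in Banach spaces, with the democratic quasi-greedy bases. Albiac, Ansorena, Bern\'a and Wojtaszczyk \cite{AABW} carried the theory over to biorthogonal systems in quasi-Banach spaces. Our aim is to simplify the proof of the central result of their work, the characterization of almost greedy bases \cite[Theorem 5.3]{AABW}.\footnote{We follow the numbering of the 2019 arXiv version of \cite{AABW}. In the journal version the section numbers are larger by one.}

That theorem rests on the fact that a quasi-greedy basis satisfies
\begin{equation}\tag{$*$}\label{eq:star}
\min_{n\in A}|\xx_n^*(f)|\,\Big\Vert\sum_{n\in A}\operatorname{sign}(\xx_n^*(f))\,\xx_n\Big\Vert\le K\Vert f\Vert
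\end{equation}
for every greedy set $A$ of every vector $f$. In a Banach space one obtains \eqref{eq:star} by averaging differences of greedy sums \cite[Lemma 2.2]{DKKT}. If the space is only $p$-Banach, averages of unit vectors can be arbitrarily large, and this argument fails.

We know of two proofs of \eqref{eq:star} in the general case. The original one first shows that the basis is unconditional for constant coefficients. It combines this with a convexity theorem for $p$-norms and the absorption of an error term to treat vectors whose coefficients have nearly equal moduli, and then cuts $f$ into pieces of that kind \cite[Theorem 1.2, Lemmas 2.6 and 3.7, Theorems 3.8 and 3.13]{AABW}. The second proof, due to Albiac, Ansorena and Berasategui \cite[\S2]{AAB}, passes through bounded-oscillation unconditionality. It also needs the convexity theorem and an absorption argument, now applied to extremal subsets.

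Our proof of \eqref{eq:star} uses no form of unconditionality, no convexity theorem and no absorption. Suppose that the moduli of the nonzero coefficients of a vector lie in $[1,s]$. If we divide those that exceed $\sqrt s$ by $\sqrt s$, they all lie in $[1,\sqrt s]$, and we have only subtracted a multiple of a greedy sum. When the operation is repeated the moduli tend to $1$, while the multiples decay geometrically and so are $p$-summable for every $p>0$.

A single shrinking step of this kind appears in \cite[\S2]{AAB}, where it serves to study the regularity of a parameter of bases already known to be bounded-oscillation unconditional (see also \cite[\S2]{Elton}). The observation we add is that iterating it proves \eqref{eq:star}. Our reduction to moduli in $[1,s]$ is the averaging of \cite{DKKT}, taken along the geometric thresholds used in \cite{AABW}.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:qg} proves \eqref{eq:star}, and Section~\ref{sec:ag} deduces the characterization of almost greedy bases, with all its equivalences and constants. The remaining sections are complements. In Section~\ref{sec:other} we record short proofs of the accompanying characterizations of quasi-greedy and greedy bases, and in Section~\ref{sec:ex} we show that our bound in \eqref{eq:star} has the right order. The only outside results we use are the Aoki--Rolewicz theorem and, in Section~\ref{sec:other}, Baire's theorem.

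\section{Preliminaries on bases and quasi-Banach spaces}\label{sec:prelim}

\subsection{Quasi-norms}
Let $\XX$ be a real or complex quasi-Banach space. It is \emph{$p$-Banach}, $0<p\le1$, if $\Vert f+g\Vert^p\le\Vert f\Vert^p+\Vert g\Vert^p$ for all $f,g\in\XX$. In that case the quasi-norm is continuous, and the inequality extends to convergent series. By the Aoki--Rolewicz theorem (see \cite{KPR}), every quasi-Banach space is $p$-Banach for some $p$ under an equivalent quasi-norm. All the properties of bases considered below survive renorming, so it suffices to prove qualitative statements for $p$-Banach spaces. We put
\[
A_p=\Big(\sum_{k=1}^\infty2^{-kp}\Big)^{1/p}=(2^p-1)^{-1/p}\ge1.
\]

\subsection{Bases and greedy sets}
By a \emph{basis} we mean a bounded sequence $\BB=(\xx_n)_{n=1}^\infty$ with dense linear span that has a bounded sequence of biorthogonal functionals $(\xx_n^*)_{n=1}^\infty$. These are the semi-normalized $M$-bounded bases of \cite{AABW}. We do not assume that $\BB$ is a Schauder basis, or that the functionals separate points. By density, the \emph{coefficients} $\xx_n^*(f)$ of each $f\in\XX$ tend to zero. We write $\supp(f)=\{n\colon\xx_n^*(f)\ne0\}$, and we denote by $\varepsilon(f)$ the sequence of signs of the coefficients, the sign of $0$ being $1$.

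For a finite set $A\subseteq\NN$, let $\EE_A$ consist of the families $\varepsilon=(\varepsilon_n)_{n\in A}$ of scalars of modulus one, and put
\[
S_A(f)=\sum_{n\in A}\xx_n^*(f)\,\xx_n,\qquad
\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\xx_n,\qquad
\Ind_A=\sum_{n\in A}\xx_n.
\]
The finite set $A$ is a \emph{greedy set} of $f$ if $|\xx_n^*(f)|\ge|\xx_k^*(f)|$ for all $n\in A$ and $k\notin A$. It is \emph{strictly greedy} if all these inequalities are strict. The basis is \emph{quasi-greedy} if there is a constant $C$ such that
\[
\Vert S_{A\setminus B}(f)\Vert\le C\Vert f\Vert
\]
whenever $B\subseteq A$ are greedy sets of $f\in\XX$. As in \cite{AABW}, the least such constant is denoted by $C_{qg}$; clearly $C_{qg}\ge1$. Requiring the inequality only for $B=\emptyset$ defines the same class of bases.

\subsection{Truncation operators}
For a greedy set $A$ of $f$ we put
\[
\UU(f,A)=\min_{n\in A}|\xx_n^*(f)|\,\Ind_{\varepsilon(f),A},\qquad
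\TT(f,A)=f-S_A(f)+\UU(f,A),
\]
with $\UU(f,\emptyset)=0$. Let $\Lambda_u$ and $\Lambda_t$ be the least constants in $[1,\infty]$ such that
\[
\Vert\UU(f,A)\Vert\le\Lambda_u\Vert f\Vert,\qquad \Vert\TT(f,A)\Vert\le\Lambda_t\Vert f\Vert
\]
for all such $f$ and $A$. In a $p$-Banach space these constants do not change if we admit only one greedy set of each cardinality for each vector. Indeed, a greedy set $A$ of $f$ is strictly greedy for
\begin{equation}\label{eq:ties}
f+\tau\Ind_{\varepsilon(f),A},\qquad \tau>0,
\end{equation}
and we may let $\tau$ tend to zero.

\section{Quasi-greedy bases}\label{sec:qg}
\noindent
The following lemma contains the new part of the argument.

\begin{lemma}\label{lem:flat}
Let $\BB$ be a quasi-greedy basis of a $p$-Banach space, and let $s>1$. If $A$ is finite, $\varepsilon\in\EE_A$, and $g=\sum_{n\in A}b_n\varepsilon_n\xx_n$ with $1\le b_n\le s$, then
\[
\Vert\Ind_{\varepsilon,A}\Vert^p\le\exp\big((A_pC_{qg}\log s)^p\big)\,\Vert g\Vert^p.
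\]
\end{lemma}

\begin{proof}
Put $s_k=s^{2^{-k}}$ and $g_0=g$. For $k\ge1$ define
\[
G_k=\{n\colon|\xx_n^*(g_{k-1})|>s_k\},\qquad
g_k=g_{k-1}-(1-s_k^{-1})\,S_{G_k}(g_{k-1}).
\]
That is, we divide by $s_k$ the coefficients whose modulus exceeds $s_k$. Since $s_{k-1}=s_k^2$, induction shows that $\xx_n^*(g_k)/\varepsilon_n\in[1,s_k]$ for all $n\in A$. Hence $g_k\to\Ind_{\varepsilon,A}$. Moreover, $G_k$ is a greedy set of $g_{k-1}$ and $1-s_k^{-1}\le\log s_k=2^{-k}\log s$, so
\[
\Vert g_k\Vert^p\le\big(1+2^{-kp}(C_{qg}\log s)^p\big)\Vert g_{k-1}\Vert^p.
\]
Multiply these inequalities and use that $1+x\le e^x$.
\end{proof}

\begin{theorem}[cf.\ {\cite[Theorems 3.8 and 3.13]{AABW}}]\label{thm:trunc}
If $\BB$ is a quasi-greedy basis of a quasi-Banach space $\XX$, then $\Lambda_u$ and $\Lambda_t$ are finite. If $\XX$ is $p$-Banach, then for every $s>1$,
\begin{equation}\label{eq:main}
\Lambda_u^p\le C_{qg}^p\,\frac{(s-1)^p}{s^p-1}\,\exp\big((A_pC_{qg}\log s)^p\big).
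\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\XX$ is $p$-Banach. Let $A$ be a greedy set of $f$ with $\UU(f,A)\ne0$, and write $a_n=\xx_n^*(f)$. By homogeneity we may suppose that $\min_{n\in A}|a_n|=1$. For $j\ge1$, the set $B_j=\{n\colon|a_n|\ge s^j\}$ is a greedy set of $f$ contained in $A$. Therefore
\[
g:=(s-1)\sum_{j=1}^\infty s^{-j}S_{A\setminus B_j}(f)
\quad\text{satisfies}\quad
\Vert g\Vert^p\le\frac{(s-1)^p}{s^p-1}\,C_{qg}^p\Vert f\Vert^p.
\]
If $n\in A$ and $s^i\le|a_n|<s^{i+1}$, the $n$th coefficient of $g$ is
\[
(s-1)\sum_{j>i}s^{-j}a_n=s^{-i}a_n,
\]
whose modulus lies in $[1,s)$. Applying Lemma~\ref{lem:flat} to $g$ gives \eqref{eq:main}. Finally, $\Lambda_t^p\le1+C_{qg}^p+\Lambda_u^p$ by the definition of $\TT$.
\end{proof}

Any value of $s$, say $s=2$, is enough for Section~\ref{sec:ag}. Other choices let us compare \eqref{eq:main} with the earlier estimates. Let $K_{lc}$ be the constant of \emph{lower unconditionality for constant coefficients}, that is, the least $K$ such that $\Vert\Ind_{\varepsilon,A}\Vert\le K\Vert\sum_{n\in A}b_n\varepsilon_n\xx_n\Vert$ whenever $b_n\ge1$ for all $n\in A$. The bounds in \cite{AABW} are $K_{lc}\le C_{qg}\eta_p(C_{qg})$ and $\Lambda_u\le C_{qg}^2\eta_p(C_{qg})$, where
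\[
\eta_p(u)=\min_{0<t<1}(1-t^p)^{-1/p}\Big(1-\Big(1+\frac{t}{A_pu}\Big)^{-p}\Big)^{-1/p}
\]
grows like $u^{1/p}$.

\begin{corollary}\label{cor:constants}
For a quasi-greedy basis of a $p$-Banach space,
\[
K_{lc}\le\Lambda_u\le\min\big\{C_{qg}\,\eta_p(C_{qg}),\ (eA_pC_{qg})^{1/p}\big\}.
\]
If $p=1$, then $\Lambda_u\le C_{qg}$.
\end{corollary}

\begin{proof}
The first inequality holds because $A$ is a greedy set of $\sum_{n\in A}b_n\varepsilon_n\xx_n$. In \eqref{eq:main} take $s=1+t/(A_pC_{qg})$ with $0<t\le1$, so that the exponential is at most $e^{t^p}$. For $t<1$ we have $e^{t^p}\le(1-t^p)^{-1}$ and $(s-1)^p/(s^p-1)\le(1-s^{-p})^{-1}$, which gives the first term of the minimum. For $t=1$ we use that $s^p-1\ge(2^p-1)(s-1)$ on $[1,2]$, by concavity, and obtain $\Lambda_u^p\le eA_pC_{qg}$. If $p=1$, let $s\to1$ in \eqref{eq:main}.
\end{proof}

\section{Almost greedy bases}\label{sec:ag}
\noindent
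A basis is \emph{almost greedy} if there is a constant $C$ such that
\[
\Vert f-S_A(f)\Vert\le C\Vert f-S_B(f)\Vert
\]
whenever $A$ is a greedy set of $f$ and $|B|\le|A|$. The least such $C$ is denoted by $C_{ag}$. The democracy properties ask for a constant $C$ such that
\[
\Vert g+\Ind_{\varepsilon,A}\Vert\le C\Vert g+\Ind_{\delta,B}\Vert,\qquad |A|\le|B|<\infty.
\]
The basis is \emph{democratic}, with least constant $\Delta$, if this holds when $g=0$ and all signs are $1$. It is \emph{super-democratic} if it holds when $g=0$ and the signs are arbitrary. It is \emph{symmetric for largest coefficients} (SLC), with least constant $\Gamma\ge1$, if it holds for arbitrary signs whenever $A$, $B$ and $\supp(g)$ are pairwise disjoint and $\sup_n|\xx_n^*(g)|\le1$.

To exploit democracy we use binary expansions, exactly as in \cite[\S1.2]{AABW}. Put $B_p=4^{1/p}A_p$.

\begin{lemma}\label{lem:binary}
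Let $g$ and $(f_n)_{n\in A}$ be finitely many vectors in a $p$-Banach space, and let $|a_n|\le1$ for $n\in A$. Then:
\begin{itemize}
\item[(a)] $\Vert g+\sum_{n\in A}a_nf_n\Vert\le A_p\sup_{\delta\in\EE_A}\Vert g+\sum_{n\in A}\delta_nf_n\Vert$.
\item[(b)] $\Vert\sum_{n\in A}a_nf_n\Vert\le B_p\max_{D\subseteq A}\Vert\sum_{n\in D}f_n\Vert$.
\end{itemize}
\end{lemma}

\begin{proof}
Every number in $[-1,1]$ has the form $\sum_{k\ge1}\pm2^{-k}$, so we can write $a_n=\sum_{k\ge1}2^{-k}\delta_{n,k}$ with $|\delta_{n,k}|=1$. The vector in (a) is then $\sum_k2^{-k}(g+\sum_n\delta_{n,k}f_n)$, and (a) follows. If every $a_n$ is in $[0,1]$, binary digits give $\sum_na_nf_n=\sum_k2^{-k}\sum_{n\in D_k}f_n$ with $D_k\subseteq A$, so (b) holds with constant $A_p$. In general, apply this to the positive and negative parts of $\Re a_n$ and $\Im a_n$.
\end{proof}

We can now prove the main theorem. We keep the cycle of implications of \cite{AABW}, but check each one directly.

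\begin{theorem}[{\cite[Theorem 5.3]{AABW}}]\label{thm:ag}
For a basis $\BB$ of a quasi-Banach space $\XX$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $\BB$ is almost greedy;
\item[(ii)] $\BB$ is quasi-greedy and SLC;
\item[(iii)] $\BB$ is quasi-greedy and super-democratic;
\item[(iv)] $\BB$ is quasi-greedy and democratic;
\item[(v)] $\BB$ is SLC and $\Lambda_t<\infty$.
\end{itemize}
When they hold, $\Gamma\le C_{ag}$, and $\Vert f-S_A(f)\Vert\le C_{ag}\Vert f\Vert$ for every greedy set $A$ of every $f\in\XX$. If $\XX$ is $p$-Banach, then also
\[
C_{qg}\le2^{1/p}C_{ag}\qquad\text{and}\qquad C_{ag}\le A_p\Gamma\Lambda_t.
\]
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) Let $g$, $\Ind_{\varepsilon,A}$ and $\Ind_{\delta,B}$ be as in the definition of SLC. Then $B$ is a greedy set of their sum $h$, so
\[
\Vert g+\Ind_{\varepsilon,A}\Vert=\Vert h-S_B(h)\Vert\le C_{ag}\Vert h-S_A(h)\Vert=C_{ag}\Vert g+\Ind_{\delta,B}\Vert.
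\]
Thus $\Gamma\le C_{ag}$. The bound $\Vert f-S_A(f)\Vert\le C_{ag}\Vert f\Vert$ is the case $B=\emptyset$ of the definition of $C_{ag}$. So far the quasi-norm was arbitrary; from now on we assume that $\XX$ is $p$-Banach. For greedy sets $B\subseteq A$ we have $S_{A\setminus B}(f)=(f-S_B(f))-(f-S_A(f))$, whence $C_{qg}\le2^{1/p}C_{ag}$.

(ii) $\Rightarrow$ (iii) If $|A|\le|B|$, pick $D$ disjoint from $A\cup B$ with $|D|=|B|$. Then $\Vert\Ind_{\varepsilon,A}\Vert\le\Gamma\Vert\Ind_D\Vert\le\Gamma^2\Vert\Ind_{\delta,B}\Vert$.

(iii) $\Rightarrow$ (iv) is trivial.

(iv) $\Rightarrow$ (v) Theorem~\ref{thm:trunc} gives $\Lambda_t<\infty$. Let $g$, $\Ind_{\varepsilon,A}$ and $\Ind_{\delta,B}$ be as in the definition of SLC, and put $h=g+\Ind_{\delta,B}$. Every $D\subseteq B$ is a greedy set of $h$, so $\Vert\Ind_{\delta,D}\Vert\le C_{qg}\Vert h\Vert$. Using Lemma~\ref{lem:binary}(b) twice,
\[
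\Vert\Ind_{\varepsilon,A}\Vert\le B_p\Delta\Vert\Ind_B\Vert\le B_p^2\Delta C_{qg}\Vert h\Vert.
\]
Since $g+\Ind_{\varepsilon,A}=h-\Ind_{\delta,B}+\Ind_{\varepsilon,A}$, we get $\Gamma^p\le1+C_{qg}^p+(B_p^2\Delta C_{qg})^p$.

(v) $\Rightarrow$ (i) Let $A$ be a greedy set of $f$ and let $|B|\le|A|$. We may suppose that $A\ne B$, so that $A\setminus B\ne\emptyset$. Put $t=\min_{n\in A\setminus B}|\xx_n^*(f)|$ and $g=f-S_{A\cup B}(f)$. The coefficients of $f$ outside $A$ have modulus at most $t$, and $|B\setminus A|\le|A\setminus B|$. By Lemma~\ref{lem:binary}(a) and SLC (or trivially, if $t=0$),
\begin{align*}
\Vert f-S_A(f)\Vert=\Vert g+S_{B\setminus A}(f)\Vert
&\le A_p\sup_{\delta\in\EE_{B\setminus A}}\Vert g+t\Ind_{\delta,B\setminus A}\Vert\\
&\le A_p\Gamma\Vert g+t\Ind_{\varepsilon(f),A\setminus B}\Vert.
\end{align*}
Now $A\setminus B$ is a greedy set of $f-S_B(f)$, and the last vector is precisely $\TT(f-S_B(f),A\setminus B)$. Hence $C_{ag}\le A_p\Gamma\Lambda_t$.
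\end{proof}

\section{Convergence of the algorithm and greedy bases}\label{sec:other}
\noindent
For completeness we prove the other two characterizations from \cite{AABW}. We claim no new ideas in this section. Let $A_m(f)$ be the greedy set of $f$ of cardinality $m$ obtained by breaking ties in favor of smaller indices, and put $\GG_m(f)=S_{A_m(f)}(f)$.

The first result originates with Wojtaszczyk \cite{W}, whose approximation argument we follow. The use of Baire's theorem is due to Berasategui, Bern\'a, Dilworth and Kutzarova \cite{BBDK}.

\begin{theorem}[{\cite[Theorem 3.1]{AABW}}]\label{thm:conv}
For a basis $\BB$ of a quasi-Banach space $\XX$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $\BB$ is quasi-greedy;
\item[(ii)] $\GG_m(f)\to f$ for every $f\in\XX$;
\item[(iii)] $\sup_m\Vert\GG_m(f)\Vert<\infty$ for every $f\in\XX$.
\end{itemize}
\end{theorem}

\begin{proof}
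Assume that $\XX$ is $p$-Banach.

(i) $\Rightarrow$ (ii) Given $\tau>0$, choose a finite set $D$ and a vector $z$ in the span of $(\xx_n)_{n\in D}$ such that $y=f-z$ satisfies $\Vert y\Vert<\tau$. After perturbing $z$, we may suppose that $D\subseteq\supp(y)$. Since $\max_{n\notin A_m(f)}|\xx_n^*(f)|\to0$, for large $m$ the set $A_m(f)$ contains $D\cap\supp(f)$, and $E=A_m(f)\cup D$ is a greedy set of $y$. Then $f-\GG_m(f)=f-S_E(f)=y-S_E(y)$ has quasi-norm at most $(1+C_{qg}^p)^{1/p}\tau$.

(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (i) Let $F_k$ consist of those $f$ such that $\Vert S_A(f)\Vert\le k$ for every strictly greedy set $A$ of $f$. Having a given strictly greedy set is an open condition on $f$, so $F_k$ is closed. By (iii), $\XX=\bigcup_kF_k$. By Baire's theorem, some $F_k$ contains a neighborhood of a finite linear combination $z$ of basis vectors. Put $D=\supp(z)$.

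If $\Vert y\Vert$ is small enough, $\supp(y)\cap D=\emptyset$, and $A$ is strictly greedy for $y$, then $D\cup A$ is strictly greedy for $z+y\in F_k$. Thus $\Vert z+S_A(y)\Vert\le k$. By homogeneity, there is $K$ such that $\Vert S_A(y)\Vert\le K\Vert y\Vert$ for every $y$ supported outside $D$ and every strictly greedy set $A$ of $y$.

Now let $A$ be strictly greedy for an arbitrary $f$. Then $A\setminus D$ is strictly greedy for $y=f-S_D(f)$, and $S_A(f)=S_{A\setminus D}(y)+S_{A\cap D}(f)$. As $D$ is a fixed finite set, $\Vert S_A(f)\Vert\le K'\Vert f\Vert$ with $K'$ independent of $f$ and $A$. The perturbation \eqref{eq:ties} extends this to all greedy sets.
\end{proof}

A basis is \emph{greedy}, with least constant $C_g$, if $\Vert f-S_A(f)\Vert\le C_g\Vert f-z\Vert$ whenever $A$ is a greedy set of $f$ and $z$ is a linear combination of at most $|A|$ basis vectors. It is (suppression) \emph{unconditional} if $K_{su}:=\sup_{|B|<\infty}\Vert\mathrm{Id}-S_B\Vert<\infty$. The argument below is the classical one (cf.\ \cite{KT}).

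\begin{corollary}[cf.\ {\cite[\S6]{AABW}}]
A basis of a quasi-Banach space is greedy if and only if it is unconditional and democratic. In that case $\max\{C_{ag},K_{su}\}\le C_g\le C_{ag}K_{su}$.
\end{corollary}

\begin{proof}
For a greedy basis $C_{ag}\le C_g$, so Theorem~\ref{thm:ag} gives democracy. A finite set $B$ is a greedy set of $f+t\Ind_B$ for large $t$, and the choice $z=t\Ind_B$ gives $\Vert f-S_B(f)\Vert\le C_g\Vert f\Vert$.

Conversely, an unconditional democratic basis is quasi-greedy, hence almost greedy by Theorem~\ref{thm:ag}. If $A$ is a greedy set of $f$ and $z$ is in the span of $(\xx_n)_{n\in B}$ with $|B|\le|A|$, then
\[
\Vert f-S_A(f)\Vert\le C_{ag}\Vert(\mathrm{Id}-S_B)(f-z)\Vert\le C_{ag}K_{su}\Vert f-z\Vert.\qedhere
\]
\end{proof}

\section{An example}\label{sec:ex}
\noindent
The exponent $1/p$ in Corollary~\ref{cor:constants} cannot be lowered, either for $\Lambda_u$ or for $K_{lc}$.

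\begin{example}
Fix $0<p\le1$ and an integer $N\ge2$, and put $q=1+1/N$. For $f=(a_n)_{n=1}^\infty\in\ell_p$ set
\[
b_n=q^na_n,\qquad d_1=\frac{|b_1|}{N},\qquad d_n=|b_n-b_{n-1}|\quad(2\le n\le N).
\]
We consider the unit vector basis of $\ell_p$ under the equivalent $p$-norm given by
\[
\Vert f\Vert^p=\sum_{n=1}^Nd_n^p+\sum_{n>N}|a_n|^p.
\]

Let $A$ be a greedy set of $f$, and let $I=\{i,\dots,j\}$ be a maximal interval in $A\cap\{1,\dots,N\}$. If $i>1$, then $|a_{i-1}|\le|a_i|$, so $|b_{i-1}|\le|b_i|/q$ and therefore $|b_i|\le(N+1)d_i$. This last inequality also holds if $i=1$. Since $|b_j|^p\le|b_i|^p+\sum_{i<n\le j}d_n^p$, we get
\[
\Vert S_I(f)\Vert^p\le|b_i|^p+\sum_{i<n\le j}d_n^p+|b_j|^p\le2(N+1)^p\sum_{n\in I}d_n^p.
\]
Summing over these intervals and adding the coordinates beyond $N$ yields $\Vert S_A(f)\Vert^p\le2(N+1)^p\Vert f\Vert^p$. Consequently,
\[
C_{qg}\le4^{1/p}(N+1).
\]

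Now take $a_n=q^{N-n}\ge1$ for $n\le N$, and $a_n=0$ otherwise. Then $\Vert f\Vert=q^N/N\le e/N$. For the vector $\Ind_{\{1,\dots,N\}}$, on the other hand, each $d_n$ is at least $1/N$, so its quasi-norm is at least $N^{1/p-1}$. Hence
\[
\Lambda_u\ge K_{lc}\ge N^{1/p}/e.
\]
Letting $N\to\infty$, we see that no bound of the form $c_p\,C_{qg}^{\alpha}$ with $\alpha<1/p$ can hold for either constant.
\end{example}

\begin{thebibliography}{9}

\bibitem{Elton} F. Albiac, J. L. Ansorena and M. Berasategui, \emph{Elton's near unconditionality of bases as a threshold-free form of greediness}, J. Funct. Anal. \textbf{285} (2023), 110060.

\bibitem{AAB} F. Albiac, J. L. Ansorena and M. Berasategui, \emph{Linear versus nonlinear forms of partial unconditionality of bases}, arXiv:2305.12253.

\bibitem{AABW} F. Albiac, J. L. Ansorena, P. M. Bern\'a and P. Wojtaszczyk, \emph{Greedy approximation for biorthogonal systems in quasi-Banach spaces}, Dissertationes Math. \textbf{560} (2021), 1--88; arXiv:1903.11651.

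\bibitem{BBDK} M. Berasategui, P. M. Bern\'a, S. J. Dilworth and D. Kutzarova, \emph{Summability methods for the greedy algorithm in Banach spaces}, arXiv:2504.13350.

\bibitem{DKKT} S. J. Dilworth, N. J. Kalton, D. Kutzarova and V. N. Temlyakov, \emph{The thresholding greedy algorithm, greedy bases, and duality}, Constr. Approx. \textbf{19} (2003), 575--597.

\bibitem{KPR} N. J. Kalton, N. T. Peck and J. W. Roberts, \emph{An $F$-space sampler}, London Math. Soc. Lecture Note Ser. 89, Cambridge University Press, 1984.

\bibitem{KT} S. V. Konyagin and V. N. Temlyakov, \emph{A remark on greedy approximation in Banach spaces}, East J. Approx. \textbf{5} (1999), 365--379.

\bibitem{W} P. Wojtaszczyk, \emph{Greedy algorithm for general biorthogonal systems}, J. Approx. Theory \textbf{107} (2000), 293--314.

\end{thebibliography}

\end{document}
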